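\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}
\usepackage[margin=1in,includefoot]{geometry}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\HL}{\mathcal{P}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\llambda}{{\underline{\lambda}}}
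\newcommand{\mmu}{{\underline{\mu}}}
\newcommand{\rrho}{{\underline{\rho}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand\qbin[3]{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]_{#3}}

\begin{document}

\title{Absolute order and a cactus formula for general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lewis and Reiner computed the flag $f$-vector of the interval below a regular elliptic element in the absolute order on $\GL_n(\Fq)$, and asked for a $q$-analogue of the full cactus formula of Goulden and Jackson. This paper gives one. It counts the minimal factorizations of a regular elliptic element with each factor in an arbitrary prescribed conjugacy class, and it extends to factorizations that are not minimal.

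For minimal factorizations, the regular elliptic hypothesis is also removed: they are shown to be governed by parabolic induction, twisted by the sum of all unipotent elements. This yields the flag $f$-vector of every interval in the absolute order, along with proofs of a conjecture of Wan and Wang on the stable center and a conjecture of Motorin and Yamashita on Radon transforms.
\end{abstract}

\maketitle

\section{Introduction}

This paper counts factorizations in the general linear group $\GL(V)$ of a finite-dimensional vector space $V$ over $\Fq$. The group is generated by its \emph{reflections}, the elements fixing exactly a hyperplane, and the length of $g$ with respect to these generators is $\ell(g)=\codim(V^g)$, where $V^g=\ker(g-1)$; see \cite[Prop.~2.16]{HLR}. Call a factorization $c=g_1\cdots g_m$ \emph{minimal} if $\ell(c)=\sum_i\ell(g_i)$. In the \emph{absolute order} one has $g\le c$ when $c=g\cdot g^{-1}c$ is minimal. For a composition $\alpha=(\alpha_1,\ldots,\alpha_m)$ of $\ell(c)$, the entry $f_\alpha[e,c]$ of the \emph{flag $f$-vector} counts chains from the identity $e$ to $c$ with rank jumps $\alpha_i$, or equivalently, minimal factorizations of $c$ with $\ell(g_i)=\alpha_i$.

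An element $c$ of $\GL_n:=\GL_n(\Fq)$ is \emph{regular elliptic} if its characteristic polynomial is irreducible; Singer cycles are examples. For such $c$, Huang, Lewis and Reiner \cite[Thm.~4.2]{HLR} proved
\begin{equation}
\label{HLR-formula}
f_\alpha[e,c]=q^{\varepsilon(\alpha)}(q^n-1)^{m-1}
\qquad\text{where}\qquad
\varepsilon(\alpha)=\sum_{i}(\alpha_i-1)(n-\alpha_i).
\end{equation}
They compared this with the \emph{cactus formula} of Goulden and Jackson \cite[Thm.~3.2]{GJ}, by which the number of minimal factorizations of an $n$-cycle in $\symm_n$ into permutations of cycle types $\lambda^{(1)},\ldots,\lambda^{(m)}$ is
\begin{equation}
\label{GJ-formula}
n^{m-1}\prod_{i=1}^m N(\lambda^{(i)})
\qquad\text{where}\qquad
N(\lambda)=\frac1r\binom{r}{m_1,m_2,\ldots}
\end{equation}
if $\lambda$ has $r$ parts, $m_j$ of them equal to $j$. They asked \cite[Question~4.13]{HLR} whether all of \eqref{GJ-formula} has a $q$-analogue.

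Formula \eqref{HLR-formula} is restricted in three ways: the factorization is minimal, only the lengths of the factors are prescribed, and $c$ is regular elliptic. Lewis and Morales \cite{LM} removed the first restriction while keeping the other two. Lewis, Reiner and Stanton \cite{LRS} had prescribed the conjugacy classes of the factors when $c$ is a Singer cycle and all factors are reflections. Lewis and Vinroot \cite{LV} count reflection factorizations of Singer cycles in related groups, and Gordon \cite{Gordon} counts products of regular elliptic elements. For general $c$, the numbers of minimal factorizations with prescribed classes are the structure constants of the \emph{stable center} of Wan and Wang \cite{WW}, who computed several special families of them; see also \cite{KR}.

Our first main result, Theorem~\ref{thm:cactus}, is the requested $q$-analogue of \eqref{GJ-formula}. It counts minimal factorizations of a regular elliptic element $c$ with factors in arbitrary classes $K_1,\ldots,K_m$. For example, when the lengths of the factors have no common divisor and their determinants multiply to $\det(c)$, the answer is
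\[
[n]_q^{\,m-1}\prod_{i=1}^m N_q(K_i),
\]
where $[n]_q=(q^n-1)/(q-1)$ and $N_q(K)$ is an explicit $q$-analogue of $N(\lambda)$. In general the answer is a sum of similar products, indexed by characters of subfields of $\FF_{q^n}$. Theorem~\ref{thm:all-genus} drops minimality as well, and so refines the count in \cite{LM} to conjugacy classes.

Our second main result, Theorem~\ref{thm:isomorphism}, treats minimal factorizations of \emph{every} element. It shows that multiplication by the sum of all unipotent elements identifies the algebra of class functions under parabolic induction with the stable center. This is a counterpart to Macdonald's description \cite[I.7, Ex.~24--25]{Macdonald} of the Farahat--Higman ring \cite{FH} of the symmetric groups. Section~\ref{sec:chains} deduces a formula for $f_\alpha[e,c]$ with no hypothesis on $c$ (Theorem~\ref{thm:flag}) and its refinement to conjugacy classes. It also confirms the conjecture of Motorin and Yamashita \cite{MY} that the eigenvalues of the Radon transforms for $\GL_n$ are powers of $q$.

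Section~\ref{sec:generators} combines these tools to prove the conjecture of Wan and Wang \cite[\S5]{WW} that the stable center is, over $\QQ$, a polynomial algebra on the single cycle class sums. Section~\ref{sec:remarks} lists some questions that remain open.

\section{Minimal factorizations and parabolic induction}
\label{sec:two-products}

The arguments in this section are elementary, and no character theory is needed until Section~\ref{sec:chains}.

\subsection{Moved spaces}

\begin{definition}
The \emph{moved space} of $g$ in $\GL(V)$ is $M(g):=\operatorname{im}(g-1)$, a $g$-stable subspace of dimension $\ell(g)$. Let $\bar g$ be the restriction of $g$ to $M(g)$. It determines a conjugacy class in $\GL_{\ell(g)}$.
\end{definition}

Thus $\bar c=c$ when $V^c=0$. Every $x$ in $\GL_n$ occurs as some $\bar c$, for instance with $c=\left[\begin{smallmatrix}x&1\\0&1\end{smallmatrix}\right]$ in $\GL_{2n}$. For $V^c=0$, a bijection like the following appears in \cite[Prop.~5.2]{HLR}.

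\begin{proposition}
\label{prop:schur}
For any $c$ in $\GL(V)$, the map $(g,h)\mapsto(M(g),M(h))$ is a bijection from minimal factorizations $c=gh$ to decompositions $M(c)=M_1\oplus M_2$ for which the block form $\bar c=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ has $D$ invertible. Moreover, $\bar g=A-BD^{-1}C$ and $\bar h=D$.
\end{proposition}

\begin{proof}
If $c=gh$ then
\begin{equation}
\label{c-minus-one}
c-1=(g-1)h+(h-1),
\end{equation}
so $M(c)\subseteq M(g)+M(h)$. Minimality forces $M(c)=M(g)\oplus M(h)$. Writing $\mathrm{pr}_1,\mathrm{pr}_2$ for the two projections, \eqref{c-minus-one} gives $h=1+\mathrm{pr}_2(c-1)$. Hence the decomposition determines $h$ and $g=ch^{-1}$, and these act on $M(c)$ by
\[
\begin{bmatrix}1&0\\C&D\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}A-BD^{-1}C&BD^{-1}\\0&1\end{bmatrix}.
\]
Conversely, given a decomposition with $D$ invertible, put $h:=1+\mathrm{pr}_2(c-1)$. It acts as $D$ on $M_2$ and trivially on $V/M_2$, so it is invertible, and $M(h)=M_2$. For $g:=ch^{-1}$, equation \eqref{c-minus-one} gives $(g-1)h=\mathrm{pr}_1(c-1)$, so $M(g)=M_1$.
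\end{proof}

\subsection{Two products}

Let $\Cl_n$ be the space of complex class functions on $\GL_n$, and let $\Cl:=\bigoplus_{n\ge0}\Cl_n$. Identifying $F$ with $\sum_xF(x)x$ makes $\Cl_n$ the center of $\CC[\GL_n]$. Write $1_K$ for the indicator function of a set $K$.

\begin{definition}
For $F_1$ in $\Cl_a$ and $F_2$ in $\Cl_b$, and $x$ in $\GL_n$ with $n=a+b$, put
\begin{align*}
(F_1*F_2)(x)&:=\sum_{W}F_1(x|_W)\,F_2(x|_{\Fq^n/W}),\\
(F_1\circ F_2)(x)&:=\sum_{(M_1,M_2)}F_1(A-BD^{-1}C)\,F_2(D).
\end{align*}
The first sum is over $x$-stable subspaces of dimension $a$. The second is over decompositions $\Fq^n=M_1\oplus M_2$ with $\dim M_1=a$ for which $x=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ has $D$ invertible.
\end{definition}

The product $*$ is \emph{parabolic induction}. By subadditivity of $\ell$, a factorization is minimal exactly when it is obtained by repeatedly splitting one factor minimally into two. So Proposition~\ref{prop:schur} shows that $\circ$ is associative, and that for $F_i$ in $\Cl_{\alpha_i}$ and $\ell(c)=\sum_i\alpha_i$,
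\begin{equation}
\label{circ-counts}
(F_1\circ\cdots\circ F_m)(\bar c)=\sum_{\substack{c=g_1\cdots g_m\\ \ell(g_i)=\alpha_i}}F_1(\bar g_1)\cdots F_m(\bar g_m).
\end{equation}

Let $\Omega_n$ in $\Cl_n$ be the sum of all unipotent elements of $\GL_n$. Let $\Omega\colon\Cl\to\Cl$ act on $\Cl_n$ as multiplication by $\Omega_n$ in the group algebra.

\begin{theorem}
\label{thm:isomorphism}
For all $F_1,F_2$ in $\Cl$, one has $\Omega(F_1*F_2)=\Omega(F_1)\circ\Omega(F_2)$.
\end{theorem}

Proposition~\ref{prop:eigenvalues} will show that $\Omega$ is invertible, so it is an isomorphism $(\Cl,*)\to(\Cl,\circ)$.

\subsection{The sum of the unipotent elements}

For a subgroup $H$ of $\GL_n$, let $\pi_H:=|H|^{-1}\sum_{h\in H}h$. For a flag $\Fl=(0=V_0\subsetneq V_1\subsetneq\cdots\subsetneq V_k=\Fq^n)$ having $|\Fl|:=k$ steps, let $U_\Fl$ be the group of all $g$ with $(g-1)V_i\subseteq V_{i-1}$ for every $i$. We include a short proof of the following formula of Springer \cite{Springer}.

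\begin{proposition}
\label{prop:springer}
One has $\Omega_n=q^{\binom n2}\sum_\Fl(-1)^{n-|\Fl|}\pi_{U_\Fl}$, summed over all flags.
\end{proposition}

\begin{proof}
Writing $a_i=\dim V_i/V_{i-1}$, the coefficient of $g$ on the right is the sum of $\prod_i(-1)^{a_i-1}q^{\binom{a_i}2}$ over flags with $g\in U_\Fl$. There are no such flags unless $g$ is unipotent. If it is, then $V_1$ can be any nonzero subspace of its fixed space, which has some dimension $r\ge1$. By induction on $n$, the sum over the rest of the flag is $1$. Hence the coefficient is $\sum_{a=1}^r(-1)^{a-1}q^{\binom a2}\left[\begin{smallmatrix}r\\a\end{smallmatrix}\right]_q$, which equals $1$ by the $q$-binomial theorem.
\end{proof}

For a composition $\alpha$ of $n$, let $L_\alpha=\prod_i\GL_{\alpha_i}$ be the block diagonal subgroup of $\GL_n$, and let $U_\alpha,U_\alpha^-$ be the block upper and lower unitriangular subgroups. Both $\pi_{U_\alpha}$ and $\pi_{U_\alpha^-}$ commute with $\CC[L_\alpha]$. Let $\Omega_\alpha$ be the sum of the unipotent elements of $L_\alpha$, and put
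\[
\Rad_\alpha:=|U_\alpha|^2\,\pi_{U_\alpha}\pi_{U_\alpha^-}\pi_{U_\alpha}.
\]
The next identity is a group algebra version of Kawanaka's count \cite{Kawanaka} of the unipotent elements in a Bruhat cell. The cancellation in its proof is of a kind familiar from Alvis--Curtis duality \cite{Curtis}.

\begin{proposition}
\label{prop:key}
One has $\Omega_n\,\pi_{U_\alpha}=\Rad_\alpha\,\Omega_\alpha$.
\end{proposition}

\begin{proof}
First let $\alpha=(a,b)$, and write $U,U^-$ for $U_\alpha,U_\alpha^-$. Let $\Fq^n=W\oplus W^-$ be the corresponding coordinate decomposition, so that $U$ consists of the elements acting trivially on both $W$ and $\Fq^n/W$.

For a step $V_{i-1}\subsetneq V_i$ of a flag $\Fl$, put $V':=V_{i-1}+(W\cap V_i)$. Call the step \emph{inner} if $V'=V_i$, \emph{outer} if $V'=V_{i-1}$, and \emph{mixed} otherwise. Inserting $V'$ splits a mixed step into an inner step followed by an outer step. Conversely, merging an inner step with an outer step that follows it gives a mixed step, and these operations are mutually inverse.

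We claim that if $\Fl'$ comes from $\Fl$ by such a splitting, then $\pi_{U_{\Fl'}}\pi_U=\pi_{U_\Fl}\pi_U$. Write $V'=V_{i-1}\oplus W_1$ with $W_1\subseteq W$, and $V_i=V'\oplus W_2$. Since $V_i\cap(V'+W)=V'$, the space $W_2$ has a complement $W_3$ in $\Fq^n$ containing $V'+W$. The group
\[
H:=\{1+\varphi:\ \varphi(W_2)\subseteq W_1,\ \varphi(W_3)=0\}
\]
lies in $U\cap U_{\Fl'}$ and maps isomorphically onto $U_{\Fl'}/U_\Fl\cong\operatorname{Hom}(V_i/V',V'/V_{i-1})$. Thus $\pi_{U_{\Fl'}}=\pi_{U_\Fl}\pi_H$ and $\pi_H\pi_U=\pi_U$, proving the claim.

Now multiply Proposition~\ref{prop:springer} on the right by $\pi_U$. In each flag, find the first step that is either mixed, or inner and followed by an outer step, and split or merge there. This is a sign-reversing involution, so by the claim the paired terms cancel. The remaining flags consist of outer steps followed by inner steps. These are exactly the flags passing through a complement of $W$, which is then unique.

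A flag $\Fl$ through $W^-$ amounts to a flag $\Fl_1$ in $\Fq^n/W^-\cong W$ and a flag $\Fl_2$ in $W^-$, with $U_\Fl=U^-\rtimes(U_{\Fl_1}\times U_{\Fl_2})$. Applying Proposition~\ref{prop:springer} to $\GL_a$ and $\GL_b$, the terms indexed by such flags add up to $q^{ab}\pi_{U^-}\Omega_\alpha$. Since $|U|=q^{ab}$ and $U$ permutes the complements of $W$ simply transitively,
\[
\Omega_n\pi_U=|U|\sum_{u\in U}u\,\pi_{U^-}\Omega_\alpha\,u^{-1}\pi_U=|U|^2\,\pi_U\pi_{U^-}\pi_U\,\Omega_\alpha .
\]

For general $\alpha$, put $\beta=(\alpha_1,n-\alpha_1)$ and $\alpha'=(\alpha_2,\ldots,\alpha_m)$, and view $\GL_{n-\alpha_1}$ inside $L_\beta$. Then $\pi_{U_\alpha}=\pi_{U_\beta}\pi_{U_{\alpha'}}$ and $\Rad_\alpha=\Rad_\beta\Rad_{\alpha'}$, so the result follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isomorphism}]
We may take $F_1,F_2$ in $\Cl_a,\Cl_b$ with $a,b\ge1$. Let $\alpha=(a,b)$, keep the notation $U,U^-$, and view $F:=F_1\otimes F_2$ in $\CC[L_\alpha]$. The map $\Av(Z):=|L_\alpha|^{-1}\sum_{y\in\GL_n}yZy^{-1}$ satisfies $\Av(ZZ')=\Av(Z'Z)$. A block matrix has $D$ invertible exactly when it lies in $UL_\alpha U^-$, and then it factors uniquely, with middle factor $\operatorname{diag}(A-BD^{-1}C,D)$. So the definitions read
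\[
F_1*F_2=\Av(\pi_UF)\qquad\text{and}\qquad F_1\circ F_2=|U|^2\Av(\pi_UF\pi_{U^-}).
\]
Since $\Omega_n$ is central and $\Omega_\alpha F=\Omega(F_1)\otimes\Omega(F_2)$, Proposition~\ref{prop:key} gives
\[
\Omega(F_1*F_2)=|U|^2\Av(\pi_U\pi_{U^-}\pi_U\Omega_\alpha F)=|U|^2\Av(\pi_U\,\Omega_\alpha F\,\pi_{U^-})=\Omega(F_1)\circ\Omega(F_2).\qedhere
\]
\end{proof}

\section{Counting chains below an arbitrary element of $\GL(V)$}
\label{sec:chains}

For a partition $\rho$ with conjugate $\rho'$, put $\nu(\rho):=\sum_i(i-1)\rho_i$, and let $\cont(\rho):=\nu(\rho')-\nu(\rho)$ be the sum of its contents. The \emph{unipotent characters} $\chi^\rho$ of $\GL_n$ are determined by the fact that $\sum_{\rho\vdash n} K_{\rho\alpha}\chi^\rho(x)$ is the number of $x$-stable flags with step dimensions $\alpha$, where the $K_{\rho\alpha}$ are Kostka numbers.

\begin{theorem}
\label{thm:flag}
For any $c$ in $\GL(V)$ and any composition $\alpha$ of $n=\ell(c)$,
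\[
f_\alpha[e,c]=q^{\binom n2-\sum_i\alpha_i(\alpha_i-1)}\sum_{\rho\vdash n}K_{\rho\alpha}\,q^{\cont(\rho)}\,\chi^\rho(\bar c).
\]
\end{theorem}

Since $[g,h]\cong[e,g^{-1}h]$, this covers every interval of the absolute order. Before proving it, we make some cases explicit. Part (ii) contains \eqref{HLR-formula} and its converse.

\begin{corollary}
Let $\ell(c)=n$. Let $a_j$ be the number of $j$-dimensional $\bar c$-stable subspaces of $M(c)$, with $a_{-1}:=0$.
\begin{compactenum}[(i)]
\item The number of elements of rank $k$ in $[e,c]$ is
\[
q^{2k(n-k)}\sum_{j=0}^{\min(k,n-k)}q^{-j(n-j+1)}(a_j-a_{j-1}).
\]
\item Formula \eqref{HLR-formula} holds for all $\alpha$ if and only if $\bar c$ is regular elliptic.
\item Suppose that $\bar c$ has squarefree characteristic polynomial, and let $w$ in $\symm_n$ have the degrees of its irreducible factors as cycle lengths. Let $H_k(w)$ count the ways to write $w$ as a product of $k$ transpositions. Then the number of minimal factorizations of $c$ into reflections is
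\[
n!\,q^{\binom n2}\sum_{k\ge0}H_k(w)\frac{(\log q)^k}{k!}.
\]
\end{compactenum}
\end{corollary}

\begin{proof}
For (i), the shapes that occur are $\rho=(n-j,j)$ with $j\le\min(k,n-k)$. They have Kostka number $1$, content $\binom n2-j(n-j+1)$, and $\chi^\rho(\bar c)=a_j-a_{j-1}$.

In (iii), the $\bar c$-stable flags correspond to $w$-stable flags of subsets, so $\chi^\rho(\bar c)$ equals the symmetric group character value $\chi^\rho_{\symm_n}(w)$. Now use $K_{\rho,(1^n)}=\chi^\rho_{\symm_n}(e)$ and Frobenius's formula $n!\,H_k(w)=\sum_\rho\chi_{\symm_n}^\rho(e)\chi_{\symm_n}^\rho(w)\cont(\rho)^k$.

If $\bar c$ is regular elliptic, then $w$ is an $n$-cycle and only the hooks $(n-j,1^j)$ contribute. They have character value $(-1)^j$, Kostka number $\binom{m-1}j$ and content $\binom n2-nj$. The total is $q^{n^2-\sum_i\alpha_i^2}(1-q^{-n})^{m-1}$, which is \eqref{HLR-formula}. Conversely, by (i) the rank sizes determine all $a_j=a_{n-j}$, so \eqref{HLR-formula} forces $a_j=0$ for $0<j<n$.
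\end{proof}

\subsection{Symmetric functions and characters}

We follow Macdonald \cite{Macdonald} for the symmetric functions $e_n,h_n,p_n,s_\rho$ and the Hall--Littlewood functions $P_\mu=P_\mu(\,\cdot\,;t)$. Write $(z;q)_k:=\prod_{i=0}^{k-1}(1-zq^i)$ and $\psi_k(q):=\prod_{i=1}^k(q^i-1)$. From \cite[III.2; III.4, Ex.~1; III.7, Ex.~2]{Macdonald} we need
\begin{gather}
\label{HL-expansions}
e_n=P_{(1^n)},\qquad h_n=\sum_{\mu\vdash n}t^{\nu(\mu)}P_\mu,\qquad
p_n=\sum_{\mu\vdash n}t^{\nu(\mu)}(t^{-1};t^{-1})_{\mu_1'-1}P_\mu,\\
\label{HL-one-row}
1+(1-t)\sum_{a\ge1}P_{(a)}z^a=\exp\sum_{a\ge1}\frac{1-t^a}{a}p_az^a .
\end{gather}
In $r$ variables, $P_\mu$ vanishes if $\mu$ has more than $r$ parts. Otherwise, pad $\mu$ with zeros to length $r$ and let $m_j$ be the multiplicity of $j$. Then, in $r$ variables,
\begin{equation}
\label{HL-finite}
P_{\mu+(1^r)}=e_rP_\mu\qquad\text{and}\qquad
P_\mu(1,t,\ldots,t^{r-1};t)=t^{\nu(\mu)}\qbin{r}{m_0,m_1,\ldots}{t},
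\end{equation}
where the bracket is a $t$-multinomial coefficient.

Let $\Phi$ be the set of monic irreducible polynomials $f\ne X$ in $\Fq[X]$, and put $q_f:=q^{\deg f}$. The conjugacy class of $g$ is determined by its \emph{type} $\llambda=(\lambda(f))_{f\in\Phi}$, the family of partitions for which $g$ has elementary divisors $f^{\lambda(f)_i}$. Write $1_\llambda$ for the indicator function of this class. The \emph{reduced type} of $g$ is the type of $\bar g$. It comes from $\llambda$ by deleting the first column of $\lambda(X-1)$, which has length $\dim V^g$.

Let $T_n:=\FF_{q^n}^\times$, with norm maps $\Nm_{n/d}\colon T_n\to T_d$ for $d\mid n$. An element $x$ of $T_n$ has minimal polynomial $f_x$, and $\deg x:=\deg f_x$. Let $\Theta_d$ be the set of characters $\theta$ of $T_d$ whose orbit under $\theta\mapsto\theta^q$ has size $d$. For such $\theta$, put $\deg\theta:=d$ and $q_\theta:=q^d$, and put $\theta_n:=\theta\circ\Nm_{n/d}$ when $d\mid n$. Every character of $T_n$ equals $\theta_n$ for a unique $d\mid n$ and $\theta\in\Theta_d$. Finally, give $\Cl_n$ the usual inner product $\langle F,F'\rangle=|\GL_n|^{-1}\sum_xF(x)\overline{F'(x)}$.

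\begin{proposition}[Green \cite{Green}; see {\cite[IV.3--IV.6]{Macdonald}}]
\label{prop:green}
\hfill
\begin{compactenum}[(i)]
\item The algebra $(\Cl,*)$ is a tensor product of copies of the ring of symmetric functions, one for each $f$ in $\Phi$. Writing $u(f)$ for the symmetric function $u$ in the copy indexed by $f$, one has
$1_\llambda=\prod_fq_f^{-\nu(\lambda(f))}P_{\lambda(f)}(f;q_f^{-1})$.
\item For $\theta$ in $\Theta_d$ and $k\ge1$, put
\begin{equation}
\label{p-theta}
p_k(\theta):=\sum_{x\in T_{dk}}\theta_{dk}(x)^{-1}\,p_{dk/\deg x}(f_x).
\end{equation}
These elements depend only on the orbit of $\theta$. They are the power sums for a second such tensor decomposition, with one copy for each orbit.
\item Let $\rrho$ assign a partition $\rho(\theta)$ to each orbit, with $\sum_\theta\deg(\theta)|\rho(\theta)|=n$. The products $S_\rrho:=\prod_\theta s_{\rho(\theta)}(\theta)$ are, up to sign, the distinct irreducible characters of $\GL_n$. Writing $|\rrho|:=\sum_\theta|\rho(\theta)|$, and letting $h$ run over the hook lengths of $\rho(\theta)$,
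\begin{equation}
\label{degree}
S_\rrho(e)=(-1)^{n-|\rrho|}\,\psi_n(q)\prod_\theta\frac{q_\theta^{\nu(\rho(\theta))}}{\prod_h(q_\theta^h-1)}.
\end{equation}
For the trivial character $\one$ in $\Theta_1$, one has $s_\rho(\one)=\chi^\rho$, and $h_n(\one)$ is the trivial character of $\GL_n$.
\end{compactenum}
\end{proposition}

To compare with \cite{Macdonald}, note that \eqref{p-theta} inverts $\theta$ and omits a sign $(-1)^{dk-1}$. The omission transposes the partitions and produces the sign in \eqref{degree}. Fourier inversion on $T_n$ turns \eqref{p-theta} into
\begin{equation}
\label{p-f}
p_{n/\deg x}(f_x)=\frac1{q^n-1}\sum_{d\mid n}\sum_{\theta\in\Theta_d}\theta_n(x)\,p_{n/d}(\theta)\qquad\text{for }x\in T_n .
\end{equation}
Recall also that multiplication by $F\in\Cl_n$ in the group algebra scales $S=S_\rrho$ by
\begin{equation}
\label{central-character}
\omega_S(F):=|\GL_n|\,\langle F,S\rangle/S(e).
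\end{equation}

\subsection{The eigenvalues of $\Omega$}

The following is a standard consequence of Alvis--Curtis duality; we include a proof to fix conventions.

\begin{proposition}
\label{prop:eigenvalues}
For $S_\rrho$ in $\Cl_n$, one has $\Omega(S_\rrho)=(-1)^{n-|\rrho|}q^{\kappa(\rrho)}S_\rrho$, where
\[
\kappa(\rrho):=\binom n2+\sum_\theta\deg(\theta)\cont(\rho(\theta)).
\]
\end{proposition}

\begin{proof}
The automorphism of $(\Cl,*)$ that negates every $p_k(f)$ also negates every $p_k(\theta)$. So it sends $S_\rrho$ to $(-1)^{|\rrho|}S_{\rrho'}$, and is an isometry. By \eqref{HL-expansions}, it sends $\Omega_n=h_n(X-1)$ to $(-1)^ne_n(X-1)=(-1)^nq^{\binom n2}1_{\{e\}}$. Therefore
\[
|\GL_n|\,\langle\Omega_n,S_\rrho\rangle=(-1)^{n-|\rrho|}q^{\binom n2}S_{\rrho'}(e).
\]
Now apply \eqref{central-character} and \eqref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
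By \eqref{circ-counts}, $f_\alpha[e,c]$ is the value at $\bar c$ of $h_{\alpha_1}(\one)\circ\cdots\circ h_{\alpha_m}(\one)$. Since $\Omega$ scales $h_a(\one)$ by $q^{a(a-1)}$, Theorem~\ref{thm:isomorphism} rewrites this function as
\[
q^{-\sum_i\alpha_i(\alpha_i-1)}\,\Omega\bigl(h_{\alpha_1}(\one)*\cdots*h_{\alpha_m}(\one)\bigr)=q^{-\sum_i\alpha_i(\alpha_i-1)}\sum_\rho K_{\rho\alpha}\,\Omega(\chi^\rho).
\]
Proposition~\ref{prop:eigenvalues} finishes the proof.
\end{proof}

The same argument gives all structure constants of $\circ$.

\begin{corollary}
Let $c$ in $\GL(V)$ have $\ell(c)=n=\sum_i\alpha_i$, and let $C_i$ be a conjugacy class in $\GL_{\alpha_i}$. The number of factorizations $c=g_1\cdots g_m$ with $\bar g_i$ in $C_i$ for all $i$ is
\[
\sum q^{\kappa(\rrho)-\sum_i\kappa(\rrho_i)}\,\langle S_{\rrho_1}*\cdots*S_{\rrho_m},S_\rrho\rangle\,S_\rrho(\bar c)\prod_{i=1}^m\frac{|C_i|}{|\GL_{\alpha_i}|}\overline{S_{\rrho_i}(C_i)},
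\]
summed over all $S_\rrho$ in $\Cl_n$ and $S_{\rrho_i}$ in $\Cl_{\alpha_i}$. The inner product here is a product of Littlewood--Richardson coefficients, one for each orbit of characters $\theta$.
\end{corollary}

\begin{proof}
Expand $1_{C_1}\circ\cdots\circ1_{C_m}=\Omega(\Omega^{-1}1_{C_1}*\cdots*\Omega^{-1}1_{C_m})$ in the basis $S_\rrho$. The signs in Proposition~\ref{prop:eigenvalues} cancel, because $|\rrho|=\sum_i|\rrho_i|$ in each nonzero term.
\end{proof}

Right multiplication by $\Rad_\alpha$ on $\CC[\GL_n]\pi_{U_\alpha}$ is the \emph{Radon transform} studied by Motorin and Yamashita \cite{MY}. They found its eigenvalues for $n\le3$ and in some further cases, and conjectured the following.

\begin{corollary}
For every composition $\alpha$, all eigenvalues of the Radon transform $\Rad_\alpha$ are powers of $q$.
\end{corollary}

\begin{proof}
Right multiplications by $\Omega_n$ and by $\Omega_\alpha$ are commuting operators on $\CC[\GL_n]\pi_{U_\alpha}$. By Proposition~\ref{prop:eigenvalues}, their eigenvalues lie in $\pm q^{\ZZ}$. By Proposition~\ref{prop:key}, $\Rad_\alpha$ acts as their quotient. It is positive semidefinite, since each $\pi_H$ acts on $\CC[\GL_n]$ as an orthogonal projection, so its eigenvalues lie in $q^\ZZ$. The exponents are nonnegative because its matrix in the basis of cosets has integer entries.
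\end{proof}

\section{Counting factorizations of a regular elliptic element by conjugacy class}
\label{sec:cactus}

Throughout this section, $c$ is a regular elliptic element of $\GL_n$, and $\gamma\in T_n$ is one of its eigenvalues. For conjugacy classes $K_1,\ldots,K_m$ of $\GL_n$, put
\[
\Fac(c;K_1,\ldots,K_m):=\bigl|\{(g_1,\ldots,g_m)\in K_1\times\cdots\times K_m:\ c=g_1\cdots g_m\}\bigr|.
\]

\begin{definition}
\label{def:alphabet}
Given $\theta$ in $\Theta_d$ and $f$ in $\Phi$, choose a root $x$ of $f$, and put
\[
k:=\gcd(d,\deg f)\qquad\text{and}\qquad\zeta:=\theta(\Nm_{\deg f/k}(x)).
\]
Let $Y_{\theta,f}$ be the multiset of the $d$ complex roots $y$ of $\prod_{i=0}^{k-1}(y^{d/k}-\zeta^{q^i})$, which does not depend on $x$. For a type $\llambda$ and an integer $b\ge1$, put
\[
\HL_\theta(\llambda;b):=\prod_{f\in\Phi}q_f^{-\nu(\lambda(f))}\,P_{\lambda(f)}\bigl(\{yq_f^{-j}\};\,q_f^{-1}\bigr),
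\]
where the $db$ variables $yq_f^{-j}$ are indexed by $y\in Y_{\theta,f}$ and $1\le j\le b$.
\end{definition}

\begin{definition}
Let $K$ be a class in $\GL_n$ of reduced type $\mmu$, whose elements have fixed space dimension $r\ge1$. Pad each $\mu(f)$ with zeros to length $r$, and let $m_j=m_j(f)$ be the multiplicity of $j$. Put
\[
N_q(K):=\frac1{[r]_q}\prod_{f\in\Phi}q_f^{\sum_{i<j}(j-i-1)m_im_j}\qbin{r}{m_0,m_1,m_2,\ldots}{q_f},
\]
with $N_q(K):=0$ if some $\mu(f)$ has more than $r$ parts. For $\theta$ in $\Theta_d$ with $d$ dividing $n$ and $r$, put
\[
N_\theta(K):=\frac{q^{r(n-r)(d+1)/(2d)}}{[r]_q}\,\HL_\theta(\mmu;r/d).
\]
\end{definition}

\begin{theorem}[$q$-cactus formula]
\label{thm:cactus}
Let $\alpha$ be a composition of $n$ with $m\ge2$ parts. Let $K_i$ be a class in $\GL_n$ of elements of length $\alpha_i$, with reduced type $\mmu^{(i)}$. Let $\delta$ be the greatest common divisor of all the numbers $\deg(f)\,|\mu^{(i)}(f)|$, so that $\delta$ divides every $\alpha_i$. Then
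\begin{equation}
\label{cactus-general}
\Fac(c;K_1,\ldots,K_m)=\frac{[n]_q^{\,m-1}}{q-1}\sum_{d\mid\delta}\ \sum_{\theta\in\Theta_d}\theta_n(\gamma)^{-1}\prod_{i=1}^mN_\theta(K_i).
\end{equation}
In particular, if $\delta=1$ and the necessary condition $\det(c)=\prod_i\det(K_i)$ holds, then
\begin{equation}
\label{cactus-product}
\Fac(c;K_1,\ldots,K_m)=[n]_q^{\,m-1}\prod_{i=1}^mN_q(K_i).
\end{equation}
\end{theorem}

For the unipotent class $K$ of Jordan type $\lambda$, setting $q=1$ in $N_q(K)$ gives the number $N(\lambda)$ of \eqref{GJ-formula}. So for unipotent factors, the right side of \eqref{cactus-product} specializes at $q=1$ to the cactus formula. A class of reflections has $N_q(K)=1$, which recovers the count $[n]_q^{\,n-1}$ in \cite{LRS}. The terms with $d>1$ cannot be avoided, as the next example shows.

\begin{example}
Let $n=4$ and $q=2$, and let $K$ be the unipotent class of Jordan type $(2,2)$, so that $\delta=2$. One has $N_\one(K)=\frac13$, and $N_\theta(K)=-\frac13$ for both $\theta$ in $\Theta_2$. Thus
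\[
\Fac(c;K,K)=\frac{15}9\Bigl(1+\sum_{\theta\in\Theta_2}\theta(\gamma^{-5})\Bigr)=
\begin{cases}5&\text{if $c$ has order }5,\\0&\text{if $c$ has order }15.\end{cases}
\]
This can be confirmed in the alternating group $\mathfrak A_8\cong\GL_4(\FF_2)$, where $K$ is the class of double transpositions. So, in contrast with \eqref{HLR-formula}, the count can differ for two regular elliptic elements, even when they have the same determinant.
\end{example}

We will deduce Theorem~\ref{thm:cactus} from a formula with no hypothesis on the classes. For $d\mid n$, for $\theta$ in $\Theta_d$, and for a class $K$ in $\GL_n$ of (unreduced) type $\llambda$, put
\[
w_d(n):=(-1)^{n-n/d}q^{\binom n2+d\binom{n/d}2}
\qquad\text{and}\qquad
Z_\theta(K;z):=\sum_{b\ge1}\frac{\HL_\theta(\llambda;b)}{1-q^{-db}}\,z^b .
\]

\begin{theorem}
\label{thm:all-genus}
For any classes $K_1,\ldots,K_m$ in $\GL_n$, the number $\Fac(c;K_1,\ldots,K_m)$ equals
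\[
R+(q^n-1)^{m-1}\sum_{d\mid n}\sum_{\theta\in\Theta_d}\frac{w_d(n)^{m-1}}{\theta_n(\gamma)}\ \bigl[z^{(m-1)n/d}\bigr]\left((z;q^{-d})_{n/d}^{\,m-1}\prod_{i=1}^mZ_\theta(K_i;z)\right).
\]
Here $R=0$ unless the type of each $K_i$ is supported on a single polynomial $f_i$. In that case, if its partition has $k_i$ parts, then
\[
R=\Bigl((-1)^{n-1}q^{\binom n2}\Bigr)^{m-1}(q^n-1)^m\,J\,\prod_{i=1}^m\frac{|K_i|}{|\GL_n|}(q_{f_i};q_{f_i})_{k_i-1},
\]
where $J$ is the number of ways to write $\gamma=x_1\cdots x_m$ with $f_i(x_i)=0$ for all $i$.
\end{theorem}

The proof uses the character method of Frobenius. As in Zagier's proof of \eqref{GJ-formula} in \cite[\S A.2.4]{LZ} and in \cite{LRS, HLR, LM}, only characters of hook shape contribute. The main difference here is that their values on all classes are packaged into algebra homomorphisms. Symmetric functions were also used to evaluate Frobenius's formula in \cite{HLRV}, for generic tuples of semisimple classes.

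\subsection{Step 1: hook characters}

Fix $\theta$ in $\Theta_d$. For $F$ in $\Cl_n$ with $n\ge1$, put
\[
\beta_{\theta,t}(F):=\sum_{j=0}^{n/d-1}(-t)^j\,\bigl\langle F,\ s_{(n/d-j,1^j)}(\theta)\bigr\rangle
\]
if $d\mid n$, and $\beta_{\theta,t}(F):=0$ otherwise. Let $\eta_{\theta,t}\colon(\Cl,*)\to\CC$ be the homomorphism that sends each $p_k(\theta)$ to $1-t^k$, and sends the power sums of all other orbits to $0$. The specialization $p_k\mapsto1-t^k$ takes $s_\rho$ to $(1-t)(-t)^j$ if $\rho$ is a hook with $j+1$ rows, and to $0$ for every other nonempty $\rho$; see \cite[Exer.~7.43]{EC2}. Hence
\begin{equation}
\label{eta-beta}
\eta_{\theta,t}=(1-t)\,\beta_{\theta,t}\qquad\text{on }\Cl_n\text{ for }n\ge1.
\end{equation}

\begin{proposition}
\label{prop:hooks}
Let $\theta$ lie in $\Theta_d$.
\begin{compactenum}[(i)]
\item For $f$ in $\Phi$ and $a\ge1$,
\[
\eta_{\theta,t}(p_a(f))=\frac{1-t^{a\deg(f)/d}}{q_f^a-1}\,p_a(Y_{\theta,f}),
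\]
where both sides are $0$ unless $d\mid a\deg f$.
\item For every type $\llambda$ and every $b\ge1$, one has $\eta_{\theta,q^{-db}}(1_\llambda)=\HL_\theta(\llambda;b)$.
\item Let $K$ be a class in $\GL_n$, with $d\mid n$. Then $\beta_{\theta,1}(1_K)=0$ unless the type of $K$ is supported on one polynomial $f$. In that case, if its partition has $k$ parts,
\[
\beta_{\theta,1}(1_K)=\frac{|K|}{|\GL_n|}(q_f;q_f)_{k-1}\sum_{x:\,f(x)=0}\theta_n(x).
\]
\end{compactenum}
Furthermore, every $F$ in $\Cl_n$ satisfies
\begin{equation}
\label{value-at-c}
F(c)=\sum_{d\mid n}\sum_{\theta\in\Theta_d}\theta_n(\gamma)^{-1}\beta_{\theta,1}(F).
\end{equation}
\end{proposition}

\begin{proof}
For (i), use the notation of Definition~\ref{def:alphabet}, and put $d'=\deg f$ and $l=\lcm(d,d')$. The condition $d\mid ad'$ is equivalent to $(d/k)\mid a$. When it fails, the left side vanishes by \eqref{p-f}, and $p_a(Y_{\theta,f})=0$. Suppose that it holds. Restriction identifies the Galois group of $\FF_{q^l}/\FF_{q^d}$ with that of $\FF_{q^{d'}}/\FF_{q^k}$, so $\Nm_{l/d}(x)=\Nm_{d'/k}(x)$. Therefore
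\begin{equation}
\label{theta-zeta}
\theta_{jl}(x)=\zeta^j\qquad\text{for all }j\ge1.
\end{equation}
Taking $j=ak/d$ gives $\sum_{i=0}^{d-1}\theta_{ad'}(x)^{q^i}=\frac dk\sum_{i=0}^{k-1}\zeta^{jq^i}=p_a(Y_{\theta,f})$. Now (i) follows from \eqref{p-f} with $n=ad'$.

At $t=q^{-db}$, the fraction in (i) equals $\sum_{j=1}^bq_f^{-aj}$. So on the copy of the symmetric functions indexed by $f$, the map $\eta_{\theta,t}$ is evaluation at the numbers $yq_f^{-j}$. With Proposition~\ref{prop:green}(i), this gives (ii).

Since $p_a=\sum_j(-1)^js_{(a-j,1^j)}$, one has $\beta_{\theta,1}(F)=\langle F,p_{n/d}(\theta)\rangle$. By \eqref{HL-expansions}, the function $p_a(f)$ vanishes off the types supported on $f$, and takes the value $(q_f;q_f)_{k-1}$ on such a type with $k$ parts. So (iii) follows from \eqref{p-theta}. Lastly, the class of $c$ has indicator function $p_1(f_\gamma)$ and centralizer order $q^n-1$. Hence $F(c)=(q^n-1)\langle F,p_1(f_\gamma)\rangle$, and \eqref{value-at-c} follows from \eqref{p-f}.
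\end{proof}

\subsection{Step 2: a residue computation}

\begin{proof}[Proof of Theorem~\ref{thm:all-genus}]
Let $F:=1_{K_1}\cdots1_{K_m}$ be the product in the group algebra, so that $\Fac(c;K_1,\ldots,K_m)=F(c)$. By \eqref{value-at-c}, we must compute $\beta_{\theta,1}(F)$. Fix $\theta$ in $\Theta_d$ with $d\mid n$, and abbreviate $n':=n/d$, $Q:=q^d$ and $S_j:=s_{(n'-j,1^j)}(\theta)$.

By \eqref{eta-beta} and Proposition~\ref{prop:hooks}(ii), the series $Z_\theta(K_i;z)$ is a rational function:
\begin{equation}
\label{Z-rational}
Z_\theta(K_i;z)=\sum_{b\ge1}\beta_{\theta,Q^{-b}}(1_{K_i})z^b=\sum_{j=0}^{n'-1}(-1)^j\langle1_{K_i},S_j\rangle\frac{zQ^{-j}}{1-zQ^{-j}} .
\end{equation}
Consequently
\[
G_i(z):=(q^n-1)\,w_d(n)\,z^{-n'}(z;Q^{-1})_{n'}\,Z_\theta(K_i;z)
\]
is a polynomial in $z^{-1}$. To evaluate it at $z=Q^j$ for $0\le j<n'$, note that
\[
Q^{-jn'}\prod_{\substack{0\le a<n'\\a\ne j}}(1-Q^{j-a})=(-1)^j\,Q^{-\binom{n'}2-\binom{j+1}2}\,\psi_j(Q)\,\psi_{n'-1-j}(Q).
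\]
On the other hand, \eqref{degree} and $|\GL_n|=q^{\binom n2}\psi_n(q)$ give
\[
\frac{|\GL_n|}{S_j(e)}=(-1)^{n-n'}q^{\binom n2}(q^n-1)\,Q^{-\binom{j+1}2}\,\psi_j(Q)\,\psi_{n'-1-j}(Q).
\]
Comparing these with \eqref{central-character} shows that $G_i(Q^j)=\omega_{S_j}(1_{K_i})$. Therefore
\[
\beta_{\theta,1}(F)=\sum_{j=0}^{n'-1}(-1)^j\langle1_{K_1},S_j\rangle\prod_{i=2}^mG_i(Q^j).
\]
Put $\Psi(z):=Z_\theta(K_1;z)\prod_{i\ge2}G_i(z)$. By \eqref{Z-rational}, the $j$th summand above is minus the residue of $\Psi(z)\,dz/z$ at $z=Q^j$. The only other possible poles are $0$ and $\infty$, and the residues sum to zero, so
\[
\beta_{\theta,1}(F)=[z^0]\Psi(z)-\Psi(\infty).
\]

Substitute this into \eqref{value-at-c}. The terms $[z^0]\Psi(z)$ give the double sum in the theorem. For the other terms, \eqref{Z-rational} gives $Z_\theta(K_i;\infty)=-\beta_{\theta,1}(1_{K_i})$, and $z^{-n'}(z;Q^{-1})_{n'}$ tends to $(-1)^{n'}Q^{-\binom{n'}2}$. Thus
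\[
-\Psi(\infty)=\Bigl((-1)^{n-1}q^{\binom n2}(q^n-1)\Bigr)^{m-1}\prod_{i=1}^m\beta_{\theta,1}(1_{K_i}).
\]
By Proposition~\ref{prop:hooks}(iii) and orthogonality for the characters $\theta_n$ of $T_n$, these terms contribute exactly $R$.
\end{proof}

\subsection{Step 3: the minimal case}

\begin{proof}[Proof of Theorem~\ref{thm:cactus}]
Let $\llambda^{(i)}$ be the type of $K_i$, and put $r_i:=n-\alpha_i\ge1$. Each $K_i$ has the eigenvalue $1$, so in Theorem~\ref{thm:all-genus} the only possible $f_i$ is $X-1$. As $n\geq 2$ forces $\gamma\ne1$, one has $R=0$.

The partition $\lambda^{(i)}(X-1)$ has $r_i$ parts, so $\HL_\theta(\llambda^{(i)};b)=0$ for $db<r_i$. Since $\sum_ir_i=(m-1)n$, the coefficient in Theorem~\ref{thm:all-genus} vanishes unless $d$ divides every $r_i$, in which case it equals
\[
\prod_{i=1}^m\frac{q^{r_i}}{q^{r_i}-1}\,\HL_\theta(\llambda^{(i)};r_i/d).
\]
Put $\tau:=\frac{d+1}{2d}$, so that $w_d(n)=(-1)^{n-n/d}q^{\tau n^2-n}$, and drop the index $i$ for a moment. The multiset $Y_{\theta,X-1}$ consists of the $d$th roots of unity, so the $r$ variables attached to $X-1$ have product $(-1)^{r-r/d}q^{-d\binom{r/d+1}2}$. By \eqref{HL-finite} and $\nu(\mu+(1^r))=\nu(\mu)+\binom r2$,
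\[
\HL_\theta(\llambda;r/d)=(-1)^{r-r/d}\,q^{-\tau r^2}\,\HL_\theta(\mmu;r/d).
\]
After multiplying over $i$ and by $w_d(n)^{m-1}$, the signs cancel, and the total exponent of $q$ is
\[
(m-1)(\tau n^2-n)+\sum_i(r_i-\tau r_i^2)=\tau\sum_ir_i(n-r_i).
\]
This proves \eqref{cactus-general} with $d$ running over all common divisors of the $\alpha_i$. The homomorphism $\eta_{\theta,t}$ vanishes in degrees not divisible by $d$. So by Proposition~\ref{prop:hooks}(ii), the factor of $\HL_\theta(\mmu;b)$ indexed by $f$ is zero unless $d$ divides $\deg(f)|\mu(f)|$. Hence only the divisors of $\delta$ contribute.

Finally, let $d=1$. Then $Y_{\theta,f}$ is the single number $\theta(\Nm_{\deg f/1}(x))$. Since $\det\bar g=\det g$, homogeneity gives $N_\theta(K)=\theta(\det K)N_\one(K)$. By \eqref{HL-finite}, the factor of $[r]_qN_\one(K)$ indexed by $f$ is, with $\mu=\mu(f)$,
\[
q_f^{(r-1)|\mu|-2\nu(\mu)}\qbin{r}{m_0,m_1,\ldots}{1/q_f}.
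\]
The exponent equals $\sum_{a<b\le r}(\mu_a-\mu_b)=\sum_{i<j}(j-i)m_im_j$. Changing the base of the multinomial to $q_f$ lowers it by $\sum_{i<j}m_im_j$. Thus $N_\one(K)=N_q(K)$, and summing over the $q-1$ characters in $\Theta_1$ gives \eqref{cactus-product}.
\end{proof}

\section{Generating the stable center}
\label{sec:generators}

Wan and Wang \cite{WW} filter the center of $\ZZ[\GL_N]$ by reflection length, and show that the structure constants of the associated graded ring do not depend on $N$. The resulting \emph{stable center} $\mathcal G(q)$ has a basis of class sums indexed by reduced types, which they call modified types. Its structure constants count minimal factorizations into two factors. So by \eqref{circ-counts}, it is the $\ZZ$-span of the functions $1_\mmu$ inside $(\Cl,\circ)$.

For $a\ge1$ and $f$ in $\Phi$, let $1_{a,f}$ be the indicator function of the class whose only elementary divisor is $f^a$. These are the \emph{single cycle class sums}. The following was conjectured in \cite[\S5]{WW}.

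\begin{theorem}
\label{thm:generators}
For every prime power $q$, the algebra $\QQ\otimes_\ZZ\mathcal G(q)$ is a polynomial algebra on the single cycle class sums $1_{a,f}$.
\end{theorem}

Theorem~\ref{thm:isomorphism} already shows that $(\Cl,\circ)$ is a polynomial algebra, so the issue is whether these particular elements generate it. We reduce this to the invertibility of a perturbed Fourier transform on $T_n$.

Fix $n\ge1$. Consider pairs $(\theta,x)$ with $\theta\in\Theta_d$ for some $d\mid n$, and $x\in T_n$ of degree $d'$. For such a pair, put
\[
k:=\gcd(d,d'),\qquad l:=\lcm(d,d'),\qquad s:=n/l,\qquad v:=q^{nl/d},\qquad\zeta_i:=\theta_l(x)^{q^i},
\]
and define
\[
A(\theta,x):=\frac{s}{k(1-v^s)}\,[z^s]\prod_{i=0}^{k-1}\frac{1-v\zeta_iz}{1-\zeta_iz},
\qquad
E(\theta,x):=\frac1k\sum_{i=0}^{k-1}\zeta_i^s-A(\theta,x).
\]
Note that $E(\theta,x)=0$ when $s=1$, and in particular when $d=n$ or $d'=n$. The proof of the next estimate is deferred to Appendix~\ref{sec:appendix}.

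\begin{proposition}
\label{prop:estimate}
The sum $\Sigma:=\sum_{(\theta,x)}|E(\theta,x)|^2$ satisfies $\Sigma<(n+1)(q^n-1)$. If $n\le2$ or $(n,q)=(6,2)$, then $\Sigma<q^n-1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
We may extend scalars to $\CC$. By Theorem~\ref{thm:isomorphism} and Propositions~\ref{prop:green} and~\ref{prop:eigenvalues}, the graded algebra $(\Cl,\circ)$ is polynomial, with one generator of degree $n$ for each $f$ whose degree divides $n$. Call an element of $\Cl_n$ \emph{decomposable} if it is a sum of $\circ$-products of elements of positive degree. It suffices to show, for each $n$, that if
\[
F=\sum_{f:\,\deg f\,\mid\,n}b_f\,1_{n/\deg f,\,f}
\]
is decomposable, then all $b_f$ vanish.

Let $\theta$ lie in $\Theta_d$ with $d\mid n$. By Proposition~\ref{prop:eigenvalues}, $\Omega$ scales $s_{(n/d-j,1^j)}(\theta)$ by $w_d(n)q^{-nj}$. So $\beta_{\theta,q^n}(F)=w_d(n)\beta_{\theta,1}(\Omega^{-1}F)$. Now $\Omega^{-1}F$ is a sum of products $F_1*F_2$ of elements of positive degree, and \eqref{eta-beta} gives $\beta_{\theta,t}(F_1*F_2)=(1-t)\beta_{\theta,t}(F_1)\beta_{\theta,t}(F_2)$, which vanishes at $t=1$. Hence $\eta_{\theta,q^n}(F)=0$.

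On the other hand, \eqref{HL-one-row}, Proposition~\ref{prop:hooks}(i) and \eqref{theta-zeta} show that for a root $x$ of $f$,
\[
(1-q_f^{-1})\,\eta_{\theta,q^n}(1_{n/d',f})=q^{-n}[z^s]\prod_{i=0}^{k-1}\frac{1-v\zeta_iz}{1-\zeta_iz}=\frac{d\,(1-q^{n^2/d})}{n\,q^n}\cdot d'A(\theta,x).
\]
The last fraction is nonzero and does not depend on $f$. So the function $\varphi(x):=b_{f_x}/(1-q_{f_x}^{-1})$ on $T_n$ satisfies $\sum_xA(\theta,x)\varphi(x)=0$ for every $\theta$. By \eqref{theta-zeta}, the sum $A(\theta,x)+E(\theta,x)$ is the average of $\theta_n$ over the conjugates of $x$. As $\varphi$ is constant on conjugates, its Fourier transform is
\begin{equation}
\label{fourier}
\widehat\varphi(\theta):=\sum_{x\in T_n}\theta_n(x)\varphi(x)=\sum_{x\in T'}E(\theta,x)\varphi(x),
\end{equation}
where $T'$ is the set of elements of degree less than $n$. Parseval's identity and the Cauchy--Schwarz inequality now give
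\begin{equation}
\label{parseval}
(q^n-1)\sum_{x\in T_n}|\varphi(x)|^2\ \le\ \Sigma\cdot\sum_{x\in T'}|\varphi(x)|^2 .
\end{equation}

If $n\le2$ or $(n,q)=(6,2)$, then \eqref{parseval} and Proposition~\ref{prop:estimate} force $\varphi=0$. Otherwise, Zsigmondy's theorem \cite{Zsigmondy} provides a prime $p$ modulo which $q$ has multiplicative order exactly $n$. In particular $p\ge n+1$. Let $H$ be the subgroup of $T_n$ of order $p$. By \eqref{fourier}, $\widehat\varphi(\theta)=0$ when $\deg\theta=n$. The remaining characters $\theta_n$ have order prime to $p$, so they are trivial on $H$. Hence $\varphi$ is constant on cosets of $H$. The elements of $T'$ also have order prime to $p$, so they lie in distinct cosets. Therefore
\[
\sum_{x\in T_n}|\varphi(x)|^2\ \ge\ (n+1)\sum_{x\in T'}|\varphi(x)|^2 ,
\]
and again \eqref{parseval} and Proposition~\ref{prop:estimate} force $\varphi=0$.
\end{proof}

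\section{Final remarks and questions}
\label{sec:remarks}

The cactus formula \eqref{GJ-formula} was first proved by counting trees. Our proof of its $q$-analogue relies on characters, so the request in \cite[Question~4.12]{HLR} for a short inductive proof of \eqref{HLR-formula} is not answered here. It may help that the factors in \eqref{cactus-product} have a direct meaning. By the classical count of submodules of a given cotype, $[r]_qN_q(K)$ is the number of submodules of $\Fq[X]^r$ whose quotient is isomorphic to $M(g)$, with $X$ acting as $g\in K$.

\begin{question}
Is there a bijective proof of \eqref{cactus-product} in terms of these submodules? Is there a form of \eqref{cactus-general} without cancellation when $\delta>1$?
\end{question}

The questions in \cite[\S6]{HLR} about shellability and the Cohen--Macaulay property are also not settled here. However, Theorem~\ref{thm:flag} and P.~Hall's formula $\mu(e,c)=\sum_\alpha(-1)^mf_\alpha[e,c]$ now give the M\"obius function of every interval in the absolute order.

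\begin{question}
Can one deduce from Theorem~\ref{thm:flag} that $(-1)^{\ell(c)}\mu(e,c)\ge0$ for every $c$ in $\GL(V)$?
\end{question}

Lastly, Lewis and Vinroot \cite{LV} show that reflection factorizations of Singer cycles in the linear and unitary groups are related by the substitution $q\mapsto-q$.

\begin{question}
Do Theorems~\ref{thm:cactus} and~\ref{thm:generators} have analogues for the finite unitary groups?
\end{question}

\appendix
\section{Proof of Proposition~\ref{prop:estimate}}
\label{sec:appendix}

Keep the notation of Section~\ref{sec:generators}. For each divisor $s$ of $n$, let $\Sigma_s$ be the part of $\Sigma$ coming from the pairs with $l=n/s$; thus $\Sigma_1=0$. Such a pair is determined by the character $\theta_l$ of $T_l$ and the element $x$ of $T_l$, so there are at most $(q^l-1)^2$ of them.

\subsection*{The case $s=2$}
Put $\sigma:=\sum_{i=0}^{k-1}\zeta_i$. The coefficient of $z^2$ in the definition of $A$ is $\frac12\bigl((1-v)^2\sigma^2+(1-v^2)\sum_i\zeta_i^2\bigr)$, whence
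\begin{equation}
\label{s-equals-two}
E(\theta,x)=\frac{v-1}{v+1}\cdot\frac{\sigma^2}{k}.
\end{equation}
Thus $|E(\theta,x)|\le k\le n/2$. Since $\sigma=\frac k{d'}\sum_{i=0}^{d'-1}\theta_l(x^{q^i})$ and $k\le d'$, one also has
\[
|E(\theta,x)|\le\frac1{d'}\Bigl|\sum_{i=0}^{d'-1}\theta_l(x^{q^i})\Bigr|^2 .
\]
The $d'$ conjugates of $x$ are distinct, so for fixed $x$ the right side sums to $q^l-1$ over all characters of $T_l$. Multiplying the two bounds and summing gives
\[
\Sigma_2\le\frac n2(q^l-1)^2<\frac n2(q^n-1).
\]

\subsection*{The case $s\ge3$}
Expand each factor in $A$ as $1+(1-v)\sum_{a\ge1}\zeta_i^az^a$, and group terms by the number $j$ of factors contributing a positive power of $z$. This gives
\[
|A(\theta,x)|\le\frac{s}{k(v^s-1)}\sum_{j=1}^s\binom kj\binom{s-1}{j-1}(v-1)^j=\sum_{j=1}^s\binom{k-1}{j-1}\cdot\binom sj\frac{(v-1)^j}{v^s-1}.
\]
By the binomial theorem, the right side is a weighted average of the numbers $\binom{k-1}{j-1}$. Since $k\le l$, it follows that
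\begin{equation}
\label{general-bound}
|E(\theta,x)|\le1+\max_{0\le j<s}\binom{l-1}{j}.
\end{equation}

For $s\ge4$, this is at most $1+2^{l-1}\le q^l$, so $\Sigma_s\le q^{2l}(q^l-1)^2\le q^n-1$. There are at most $\lfloor n/4\rfloor$ such values of $s$.

For $s=3$, the bound \eqref{general-bound} takes the values $2,2,3,4,7,11,16$ at $l=1,\ldots,7$. For $l\ge7$ it equals $1+\binom{l-1}2$, which grows by a factor of at most $\frac l{l-2}<\sqrt2$ when $l$ increases by one. So its square is at most $2^{l+1}\le2q^l$ for every $l$, and $\Sigma_3\le2q^l(q^l-1)^2\le2(q^n-1)$.

\subsection*{Adding up}
These bounds show that $\Sigma/(q^n-1)$ is at most $3n/4$ if $3\nmid n$, at most $2$ if $n=3$, and at most $3n/4+2$ if $n\ge6$. Each of these is less than $n+1$, which proves the first assertion.

For the second assertion, $\Sigma=0$ when $n=1$, and $\Sigma=\Sigma_2<q^n-1$ when $n=2$. For $(n,q)=(6,2)$, the pairs with $s\ge2$ are as follows.
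\begin{compactitem}
\item There are $36$ pairs with $d=d'=3$. Here $\sigma=\zeta+\zeta^2+\zeta^4$ for a primitive seventh root of unity $\zeta$, so $|\sigma|^2=2$ and $|E|\le\frac23$ by \eqref{s-equals-two}.
\item There are $12$ pairs with $\{d,d'\}=\{1,3\}$. Here $k=1$, so $|E|\le1$ by \eqref{s-equals-two}.
\item There are $8$ pairs with $l=2$. Here $|E|\le2$ by \eqref{general-bound}.
\item There is one pair with $l=1$. Here $E=1-6(v-1)/(v^6-1)$ lies between $0$ and $1$.
\end{compactitem}
Hence $\Sigma\le16+12+32+1=61<63=q^n-1$. \hfill$\qed$

\begin{thebibliography}{99}

\bibitem{Curtis}
C.~W. Curtis, Truncation and duality in the character ring of a finite group of Lie type, \emph{J. Algebra} 62 (1980), 320--332.

\bibitem{FH}
H.~K. Farahat and G. Higman, The centres of symmetric group rings, \emph{Proc. Roy. Soc. London Ser. A} 250 (1959), 212--221.

\bibitem{Gordon}
G. Gordon, Cycle type factorizations in $\GL_n\Fq$, arXiv:2001.10572.

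\bibitem{GJ}
I.~P. Goulden and D.~M. Jackson, The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group, \emph{European J. Combin.} 13 (1992), 357--365.

\bibitem{Green}
J.~A. Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.

\bibitem{HLRV}
T. Hausel, E. Letellier, and F. Rodriguez-Villegas, Arithmetic harmonic analysis on character and quiver varieties, \emph{Duke Math. J.} 160 (2011), 323--400.

\bibitem{HLR}
J. Huang, J.~B. Lewis, and V. Reiner, Absolute order in general linear groups, \emph{J. London Math. Soc.} 95 (2017), 223--247; arXiv:1506.03332.

\bibitem{KR}
A.~S. Kannan and C. Ryba, Stable centres II: finite classical groups, arXiv:2112.01467.

\bibitem{Kawanaka}
N. Kawanaka, Unipotent elements and characters of finite Chevalley groups, \emph{Osaka J. Math.} 12 (1975), 523--554.

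\bibitem{LZ}
S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on surfaces and their applications}, with an appendix by D.~B. Zagier, Springer, 2004.

\bibitem{LM}
J.~B. Lewis and A.~H. Morales, $\GL_n(\Fq)$-analogues of factorization problems in the symmetric group, \emph{European J. Combin.} 58 (2016), 75--95; arXiv:1511.00711.

\bibitem{LRS}
J.~B. Lewis, V. Reiner, and D. Stanton, Reflection factorizations of Singer cycles, \emph{J. Algebraic Combin.} 40 (2014), 663--691; arXiv:1308.1468.

\bibitem{LV}
J.~B. Lewis and C.~R. Vinroot, Counting factorizations of Singer cycles in linear and unitary groups, arXiv:2509.02725.

\bibitem{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MY}
I. Motorin and K. Yamashita, Radon transform for $\GL_n(\Fq)$, arXiv:2606.18002.

\bibitem{Springer}
T.~A. Springer, A formula for the characteristic function of the unipotent set of a finite Chevalley group, \emph{J. Algebra} 62 (1980), 393--399.

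\bibitem{EC2}
R.~P. Stanley, \emph{Enumerative combinatorics}, Vol.~2, Cambridge University Press, 1999.

\bibitem{WW}
J. Wan and W. Wang, Stability of the centers of group algebras of $\GL_n(q)$, \emph{Adv. Math.} 349 (2019), 749--780; arXiv:1805.08796.

\bibitem{Zsigmondy}
K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
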